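# Kastanas Ramsey sets beyond the analytic: the Suslin operation and exact consistency strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yung proved that analytic subsets of Polish weak A2 spaces are Kastanas Ramsey. We strengthen this in ZFC and then determine what is needed to extend it to all sets. An inaccessible cardinal suffices for a class of spaces containing all Polish A2-spaces and all countable vector spaces. It is also necessary, both for vector spaces over an infinite field and for an explicit topological Ramsey space. For arbitrary weak A2 spaces the extension always fails in $L(\mathbb R)$.

## 1. Introduction

### Previous results

Yung [Y1] introduced weak A2 spaces (wA2-spaces). They include the spaces satisfying Todorčević's axioms A1–A4 [T], and the space $\mathrm{Bl}(\mathbb F)$ of infinite block sequences in the vector space with basis $(e_j)_{j<\omega}$ over a countable field $\mathbb F$. Call a wA2-space *Polish* if it has countably many finite approximations. Building on [Ka, CD, Ro, dR], Yung proved:

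- Under A1–A4, the Kastanas Ramsey sets are the Ramsey sets [Y1, Theorem 1.1].
- Analytic subsets of Polish wA2-spaces are Kastanas Ramsey [Y1, Theorem 1.2].
- In $\mathrm{Bl}(\mathbb F)$, the Kastanas Ramsey sets are Rosendal's strategically Ramsey sets.

He asked for a general theorem implying closure under the Suslin operation, and for coanalytic counterexamples. He also conjectured that, relative to large cardinals, all sets can be Kastanas Ramsey.

Beyond analytic sets, the best results known to me are these.

- In Solovay's model, every subset of a Polish space satisfying A1–A4 is Ramsey [Y2]. This extends Mathias's theorem [M2].
- Without A4, larger cardinals were used. Bagaria and López-Abad [BL] collapsed a Mahlo cardinal to obtain Gowers's approximate Ramsey property for projective sets. A supercompact cardinal makes every subset of $\mathrm{Bl}(\mathbb F)$ in $L(\mathbb R)$ strategically Ramsey ([L]; see [Sm, Theorem 7.2]). De Rancourt [dR] treats all sets under $\mathsf{AD}_{\mathbb R}$.

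I know of no previous large cardinal lower bound for these statements.

### New results

**Theorem A.** Let $\mathcal R$ be any wA2-space, Polish or not.

1. There is a class $\mathcal S$ of Kastanas Ramsey sets that is closed under the Suslin operation and contains all Ellentuck-Borel sets and all Ramsey sets.
2. The Kastanas Ramsey sets coincide with the Ramsey sets if and only if A4 holds. In that case both classes equal $\mathcal S$, and equal the class of sets with the Baire property in the Ellentuck topology.

This contains Theorems 1.1 and 1.2 of [Y1] and answers Question 1 there. It also shows that the abstract Ellentuck theorem remains true when "finite" is weakened to "countable" in A2.

Section 4 defines *proper* spaces. All Polish A2-spaces and all spaces $\mathrm{Bl}(\mathbb F)$ are proper.

**Theorem B.** In $L(\mathbb R)$ of the Levy collapse of an inaccessible cardinal, every subset of every proper Polish wA2-space is Kastanas Ramsey.

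**Theorem C.** There is a Polish space $\mathcal R_0$ satisfying A1–A4 such that the following holds. Let $\mathcal R$ be $\mathcal R_0$, or $\mathrm{Bl}(\mathbb F)$ with $\mathbb F$ infinite. If every $\mathbf\Sigma^1_3$ subset of $\mathcal R$ is Kastanas Ramsey, then $\omega_1$ is inaccessible in $L$.

**Corollary.** Over ZF + DC, each of the following is equiconsistent with ZFC plus an inaccessible cardinal.

1. Every subset of every proper Polish wA2-space is Kastanas Ramsey.
2. Every subset of $\mathrm{Bl}(\mathbb Q)$ is strategically Ramsey.
3. Every subset of every Polish space satisfying A1–A4 is Ramsey.

So the supercompact cardinal is reduced to the optimal hypothesis, and the inaccessible in [Y2] cannot be removed. Mathias's corresponding question for the single space $[\omega]^\omega$ (see [DK]) is not settled here.

**Theorem D** (ZF + DC). There is a Polish wA2-space $\mathcal R_1$ such that, if all its subsets are Kastanas Ramsey, then $\omega_1$ is measurable and $V\ne L(\mathbb R)$.

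Yung's conjecture holds as literally stated, since $\mathsf{AD}_{\mathbb R}$ determines every Kastanas game on a Polish space. Theorem D shows that the full conjecture needs at least a measurable cardinal and never holds in $L(\mathbb R)$. In particular, properness cannot be dropped from Theorem B. Proposition 6.1 answers Question 2 of [Y1] for deep spaces.

We work in ZFC unless stated otherwise. Standard descriptive set theory is in [Ke2].

## 2. Preliminaries

### Spaces and games

A wA2-space consists of a quasi-order $(\mathcal R,\le)$ and approximation maps $r_n:\mathcal R\to\mathcal{AR}$. Axiom A1 and closedness say that $\mathcal{AR}$ is a tree under the initial segment relation $\sqsubseteq$, with root $\emptyset$, and that $A\mapsto(r_n(A))_n$ identifies $\mathcal R$ with its set of infinite branches. Write $|a|$ for the level of $a$.

**wA2.** There is a quasi-order $\le_{\rm fin}$ on $\mathcal{AR}$ such that:

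- each node has countably many $\le_{\rm fin}$-predecessors;
- $B\le A$ iff $\forall n\,\exists m\ r_n(B)\le_{\rm fin}r_m(A)$;
- if $a\sqsubseteq b\le_{\rm fin}c$, then $a\le_{\rm fin}c'$ for some $c'\sqsubseteq c$.

In an *A2-space*, each node has finitely many $\le_{\rm fin}$-predecessors. Put
$$[a,A]=\{B\le A:a\sqsubseteq B\},\qquad [n,A]=[r_n(A),A],$$
and write $B\le_nA$ for $B\in[n,A]$. Let $\operatorname{depth}_A(a)$ be the least $d$ with $a\le_{\rm fin}r_d(A)$. Let $T_A$ be the set of nodes of finite depth, and $\operatorname{succ}(a,A)$ the set of immediate successors of $a$ in $T_A$. In the next two axioms, $d=\operatorname{depth}_A(a)<\infty$.

**A3.** (1) If $B\le_dA$, then $[a,B]\neq\emptyset$. (2) If $B\le A$ and $[a,B]\ne\emptyset$, then some $A'\le_dA$ has $\emptyset\ne[a,A']\subseteq[a,B]$.

**A4** (not required of a wA2-space). For every $O\subseteq\mathcal{AR}$ there is $B\le_dA$ with $\operatorname{succ}(a,B)$ contained in or disjoint from $O$.

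The following consequences are immediate.

- Depth is nondecreasing along $\sqsubseteq$, and the set of nodes of depth $d$ in $A$ depends only on $r_d(A)$.
- $T_A$ is countable, and $a\in T_A$ iff $[a,A]\neq\emptyset$.
- $[a,B]\subseteq[a,A]$ iff every node of $T_B$ extending $a$ lies in $T_A$.
- (Fusion.) If $B_{m+1}\le_mB_m$ for all $m\ge n$, then $(B_m)$ has a limit $C$, and $C\le_mB_m$ for all $m\geq n$.

The sets $[m,C]$, $m<\omega$, form a neighbourhood base at $C$ for the *Ellentuck topology*.

The *Kastanas game* $K(n,A)$ has rounds $m=n,n+1,\dots$. Put $B_{n-1}=A$. In round $m$, player I plays $A_m\le_mB_{m-1}$, and II plays $B_m\le_mA_m$. The outcome is the limit $C$, which satisfies $C\le_{m+1}B_m$. This is the game $K[r_n(A),A]$ of [Y1]; the approximation chosen by II is $r_{m+1}(B_m)$.

A set $X$ is *Kastanas Ramsey* if for all $n,A$ there is $B\le_nA$ such that, in $K(n,B)$, either I has a strategy to avoid $X$ or II has a strategy to reach $X$. It is *Ramsey* if we can always find $B\le_nA$ with $[n,B]$ contained in or disjoint from $X$.

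### Sieves

A set is *$m$-open* if it is downward closed under $\le_m$. It is *$m$-dense below $A$* if it meets $[m,B]$ for all $B\le_mA$, and *$m$-dense* if this holds for all $A$. For $Z\subseteq\mathcal R$, put $Z^{(m)}=\bigcup_{E\in Z}[m,E]$.

A *sieve* is a sequence $D=(D_m)$ in which each $D_m$ is $m$-open and $m$-dense. Put
$$P_n(D)=\bigcap_{m\ge n}D_m^{(m)}.$$
Say that $C$ *passes* $D$ if $C\in P_n(D)$ for some $n$. Player I reaches $P_n(D)$ in $K(n,A)$ by playing $A_m\in D_m$.

A set is *negligible* if there is a sieve that none of its elements passes. Given sieves $D^i$, anything that passes the diagonal sieve $(\bigcap_{i\le m}D^i_m)_m$ passes every $D^i$. So the negligible sets form a $\sigma$-ideal.

A Polish space is coded by a real describing $\sqsubseteq$ and $\le_{\rm fin}$, and $\le$ is arithmetical in that code. In the next two lemmas, $M$ is either the universe or, for a Polish space, an inner model of ZFC containing the code. Put $\mathcal R^M=\mathcal R\cap M$. By $\mathbf\Sigma^1_1$-absoluteness,
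$$E,E'\in\mathcal R^M\text{ and }[k,E]\cap[m,E']\ne\emptyset\ \Longrightarrow\ [k,E]\cap[m,E']\cap M\neq\emptyset.\tag{1}$$

An *$M$-sieve* is a sieve in the sense of $M$. The sets $Z^{(m)}$ and $P_n(D)$ are always computed in the universe. Call $Y\subseteq\mathcal R$ *admissible* if the relation "$Y\cap[m,B]\cap P_m(D)=\emptyset$", for $B\in\mathcal R^M$ and $M$-sieves $D$, belongs to $M$. For such $Y$ define
$$\Lambda_m(Y)=\{A\in\mathcal R^M: Y\cap[m,B]\cap P_m(D)\ne\emptyset\text{ for all }B\le_mA\text{ in }M\text{ and all $M$-sieves }D\}.$$
This set belongs to $M$ and is $m$-open there.

**Lemma 2.1.** For admissible $Y$ there is an $M$-sieve $D$ with $Y\cap P_m(D)\subseteq\Lambda_m(Y)^{(m)}$ for all $m$.

*Proof.* Work in $M$ and fix $m$. Consider those $A$ that either lie in $\Lambda_m(Y)$ or have a sieve $D^A$ with $Y\cap[m,A]\cap P_m(D^A)=\emptyset$. They form an $m$-dense set. Choose a maximal family $\mathcal A$ of them with pairwise disjoint sets $[m,A]$. For $A\in\Lambda_m(Y)$ let $D^A$ be any sieve.

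For $k\ge m$, let $D^m_k$ consist of those $E$ such that either $E\in[m,A]\cap D^A_k$ for some $A\in\mathcal A$, or $[k,E]$ misses every $[m,A]$ with $A\in\mathcal A$. This set is $k$-open and $k$-dense. By maximality, the second alternative does not occur when $k=m$. Put $D_k=\bigcap_{m\le k}D^m_k$.

Now let $C\in Y\cap P_m(D)$. Then $C\in[m,A]$ for some $A\in\mathcal A$. If $k\geq m$ and $C\le_kE\in D^m_k$, then (1) forces $E\in[m,A]\cap D^A_k$. Hence $C\in P_m(D^A)$, so $A\in\Lambda_m(Y)$. ∎

Let $W=(W_k)\in M$, with each $W_k$ $k$-open in $M$. By recursion in $M$, define
$$Z^\alpha_k=\Big\{A: W_{k+1}\cup\bigcup_{\beta<\alpha}Z^\beta_{k+1}\text{ is $k$-dense below }A\Big\},\qquad Z_k=\bigcup_\alpha Z_k^\alpha .$$
These sets are $k$-open in $M$. If $M$ is the universe and $A\in Z_m$, then in $K(m,A)$ player II can decrease $\alpha$ in each round until she plays some $B_k\in W_{k+1}$.

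**Lemma 2.2.** Let $Y$ be admissible. Suppose there is an $M$-sieve $D'$ such that every $C\in Y$ passing $D'$ lies in $W_k^{(k)}$ for all large $k$. Then $\Lambda_m(Y)\subseteq Z_m$ for all $m$.

*Proof.* In $M$, let $N_k=\{B:[k,B]\cap(W_{k+1}\cup Z_{k+1})=\emptyset\}$. If $A\notin Z_k$, then $[k,A]$ meets $N_k$. So $D_k=D'_k\cap(Z_k\cup N_k)$ defines an $M$-sieve.

Suppose $A\in\Lambda_m(Y)\setminus Z_m$. Pick $B\le_mA$ in $N_m$, and $C\in Y\cap[m,B]\cap P_m(D)$. If $k\ge m$ and $C\in N_k^{(k)}$, then (1) gives $C\notin(W_{k+1}\cup Z_{k+1})^{(k+1)}$, and therefore $C\in N_{k+1}^{(k+1)}$. By induction, $C\notin W_k^{(k)}$ for all $k>m$. This is a contradiction. ∎

The next lemma adapts the usual maximal-antichain analysis of the Banach–Mazur game.

**Lemma 2.3.** Suppose either player has a strategy in $K(n,A)$ to reach $X$. Then there are $m$-open sets $U_m$, $m\ge n$, such that $\emptyset\ne U_n\subseteq[n,A]$, each $U_{m+1}$ is $m$-dense below every element of $U_m$, and $\bigcap_mU_m\subseteq X$.

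*Proof.* We build families $\mathcal A_m$ of finite plays that follow the strategy. Write $E_p$ for the last move of $p$. The family $\mathcal A_n$ has one member: I's opening move if the strategy is his, and otherwise the empty play, with $E_p=A$.

For $p\in\mathcal A_m$, the opponent may play any $C\le_mE_p$, and the strategy answers with some $E\le_mC$. For each $p$, put into $\mathcal A_{m+1}$ a maximal family of these continuations with pairwise disjoint sets $[m+1,E]$.

Let $U_m=\bigcup_{p\in\mathcal A_m}[m,E_p]$. Maximality gives density. By disjointness, each $C\in\bigcap_m U_m$ determines an infinite play that follows the strategy and has outcome $C$. ∎

## 3. Proof of Theorem A

In this section $M$ is the universe, and topological terms refer to the Ellentuck topology.

### Part 1

Let $\mathcal S$ consist of the sets that differ by a negligible set from a set
$$Y=\bigcup_{z\in\omega^\omega}\bigcap_jF_{z\restriction j}\qquad(\text{all }F_s\text{ closed}).$$
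The Suslin operation is idempotent and the negligible sets form a $\sigma$-ideal. So $\mathcal S$ is closed under the Suslin operation, and hence under countable unions and intersections.

Let $U$ be open. Put $V_m=\{C:[m,C]\subseteq U\}$ and $N_m=\{C:[m,C]\cap V_m=\emptyset\}$. If $C$ passes the sieve $(V_m\cup N_m)_m$, then $C\in U$ iff $C\notin N_m$ for all large $m$. Each $N_m$ is open, so $U\in\mathcal S$. Hence $\mathcal S$ contains all Borel sets.

If $X$ is Ramsey, the sets $\{C:[m,C]\subseteq X\text{ or }[m,C]\cap X=\emptyset\}$ form a sieve. It witnesses that $X\setminus\operatorname{int}X$ is negligible, so $X\in\mathcal S$.

It remains to show that each $X\in\mathcal S$ is Kastanas Ramsey. Take $Y$ as above and a sieve $D$ witnessing that $X\triangle Y$ is negligible. Fix $n$ and $A$.

If $A\notin\Lambda_n(Y)$, take $B\le_nA$ and $D'$ with $Y\cap[n,B]\cap P_n(D')=\emptyset$. Player I avoids $X$ in $K(n,B)$ by playing in $D_m\cap D_m'$.

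Suppose $A\in\Lambda_n(Y)$. Put $Y_s=\bigcup_{z\sqsupseteq s}\bigcap_jF_{z\restriction j}$, so that $Y_s=\bigcup_iY_{s^\frown i}$. Apply Lemma 2.2 to $Y_s$ with $W_k=\bigcup_i\Lambda_k(Y_{s^\frown i})$. Its hypothesis is witnessed by the diagonal of the sieves that Lemma 2.1 gives for the sets $Y_{s^\frown i}$. Thus from a position in $\Lambda_m(Y_s)$, II can reach a position in $\Lambda_k(Y_{s^\frown i})$ for some $i$ and some $k>m$. She can also ensure that the outcome passes $D$, by privately shrinking each $A_m$ into $D_m$ before replying.

Iterating, she obtains $z\in\omega^\omega$ and $m_0<m_1<\cdots$ such that the outcome $C$ lies in every $\Lambda_{m_j}(Y_{z\restriction j})$. So $[m_j,C]$ meets $F_{z\restriction i}$ whenever $i\le j$. These sets are closed, so $C\in Y$, and hence $C\in X$. ∎

### Part 2

The point is that A4 restores enough finiteness for a fusion argument.

**Lemma 3.1.** Assume A4. For every sieve $D$ and all $n,A$ there is $B\le_nA$ such that each $b\in T_B$ extending $r_n(A)$ satisfies:

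(i) $[b,B]\subseteq[b,E]$ for some $E\in D_{|b|}$ with $b\sqsubseteq E$.

In particular, $[n,B]\subseteq P_n(D)$.

*Proof.* Let $S(b,c)$ be the set of immediate successors $b'$ of $b$ with $b'\le_{\rm fin}c$. Say that $B$ *handles* $b\in T_B$ if (i) holds and also:

(ii) $S(b,c)$ is finite for every $c\in T_B$.

Both conditions persist when $B$ shrinks. Call $b$ *trivial in $B$* if $[b,B]$ is a singleton. A trivial node satisfies (i), by the density of $D_{|b|}$. In the next two steps, $d=\operatorname{depth}_B(b)$.

*Step 1: some $B'\le_dB$ handles $b$.* Density and A3(2) give (i). There are only countably many sets $S(b,c)$ with $c\in T_B$, so some $O$ splits all the infinite ones. Apply A4 to $O$, obtaining $B'$. For $c\in T_{B'}$ we have $S(b,c)\subseteq\operatorname{succ}(b,B')$. So $S(b,c)$ is not split by $O$ and must be finite.

*Step 2: the extensions of $b$ of depth $d$ form a chain. If this chain is infinite, then $b$ is trivial in some $B'\le_dB$.* Suppose a node of depth $d$ had two immediate successors of depth $d$. Both would survive in every $B'\le_dB$, contradicting A4. So we have a chain.

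If it is infinite, its limit $C$ satisfies $C\le B$, and every node of $T_C$ has depth at most $d$ in $B$. Hence $[b,C]=\{C\}$. Now apply A3(2).

*Step 3: fusion.* Let $a=r_n(A)$ and $B_0=A$. We construct $B_{d+1}\le_dB_d$ with the following invariant: only finitely many nontrivial nodes extending $a$ have depth less than $d$ in $B_d$, and $B_d$ handles them.

Consider the $\sqsubseteq$-minimal nodes among the nontrivial extensions of $a$ of depth $d$. Each is either $a$ or belongs to $S(b,r_d(B_d))$ for one of the finitely many nodes $b$ in the invariant. By (ii) there are finitely many of them. Treat them in turn. If the chain above one of them is finite, handle all its members by Step 1. If it is infinite, make the node trivial by Step 2. This gives $B_{d+1}$ and preserves the invariant.

The limit $B_\infty$ has $a\in T_{B_\infty}$ and satisfies (i) for all nodes extending $a$. Take any $B\in[a,B_\infty]$. ∎

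Assume A4, and suppose either player can reach $X$ in $K(n,A)$. Take $(U_m)$ from Lemma 2.3.

Let $C\in U_m$. Apply Lemma 3.1 to a sieve whose $(m+1)$-st term is $U_{m+1}\cup\{E:[m+1,E]\cap U_{m+1}=\emptyset\}$. This gives $B\le_mC$ such that, for each $b\in\operatorname{succ}(r_m(B),B)$, the set $[b,B]$ is contained in or disjoint from $U_{m+1}$. By A4 and A3(1), we may shrink $B$ so that the same alternative holds for all $b$. By density it is the first, so $[m,B]\subseteq U_{m+1}$.

Consequently the sets
$$D_m=\{C:[m,C]\subseteq U_{m+1}\text{ or }[m,C]\cap U_m=\emptyset\}\qquad(m\ge n),$$
with $D_m=\mathcal R$ for $m<n$, form a sieve. Lemma 3.1, applied below an element of $U_n$, gives $B\le_nA$ with
$$[n,B]\subseteq U_n\cap P_n(D)\subseteq\bigcap_mU_m\subseteq X.$$
Thus Kastanas Ramsey sets are Ramsey. By Part 1, both classes equal $\mathcal S$.

A closed nowhere dense set is now Ramsey with empty interior, so it is negligible. Hence meagre sets are negligible, and sets with the Baire property lie in $\mathcal S$. Conversely, if $X$ is Ramsey, then $X\setminus\operatorname{int}X$ is nowhere dense.

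Finally, suppose that all Kastanas Ramsey sets are Ramsey. Then each clopen set $\{C:r_{|a|+1}(C)\in O\}$ is Ramsey by Part 1, and A3(2) gives A4. ∎

## 4. Proper spaces and Theorem B

In this section spaces are Polish. A *countable model* is a countable transitive model of a fixed, sufficiently large finite fragment of ZFC that contains the code of the space. The following definition is modelled on properness in forcing.

**Definition.** An element $B\in\mathcal R$ is an *$(M,n)$-master* if, for every $m\ge n$, every $D\in M$ that is $m$-dense in $\mathcal R^M$, and every $C\in[n,B]$, there is $C'\le_mC$ with $C'\in D^{(m+1)}$.

The space is *proper* if for every countable model $M$, every $n$ and every $A\in\mathcal R^M$, there is an $(M,n)$-master $B\le_nA$.

Properness is a projective property of the code.

**Lemma 4.1.** Polish A2-spaces and the spaces $\mathrm{Bl}(\mathbb F)$ are proper.

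*Proof for A2-spaces.* The axioms hold in $M$ by $\mathbf\Sigma^1_1$-absoluteness. Given $B\in\mathcal R^M$, $d<\omega$ and an $m$-dense $D\in M$, we find $B'\le_dB$ in $M$ such that $[m,C]$ meets $D^{(m+1)}$ for every $C\le B'$, including those outside $M$. A fusion outside $M$ through the countably many pairs $(m,D)$ then gives a master.

Perform a fusion inside $M$, with stages $e\ge d$. At stage $e$, go through the finitely many nodes $b$ of depth $e$ with $|b|>m$. If $[b,B]$ contains some $E_b\in D$, where $B$ is the current element, put $b$ into a set $O$. Then use A3(2) to shrink $B$ by $\le_e$ so that $[b,B]\subseteq[b,E_b]$. Let $B'$ be the limit.

In $M$, every $C\le B'$ has a node $b\in O\cap T_C$ extending $r_m(C)$. Indeed, take $E\le_mC$ in $D$. Only finitely many nodes have depth less than $d$ in $B'$, so some $b\sqsubseteq E$ has $|b|>m$ and depth at least $d$. Then $E$ witnesses that $b$ was put into $O$.

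This assertion is $\mathbf\Pi^1_1$, so it also holds outside $M$. For such $b$, any $C'\in[b,C]$ satisfies $C'\le_mC$ and $C'\le_{m+1}E_b$.

*Proof for $\mathrm{Bl}(\mathbb F)$.* Write $Y\le^*Z$ if a tail of $Y$ is $\le Z$. Every $\le^*$-decreasing sequence has a $\le^*$-lower bound that is $\le$ its first term. In concatenations $b^\frown Y$ we discard the vectors of $Y$ not supported after $b$.

Fix $Y\in\mathcal R^M$, a finite block sequence $b$ of length $m$, and an $m$-dense $D\in M$. In $M$, enumerate the nonzero vectors $v_i$ supported after $b$, and put $Y_0=Y$. If $b^\frown v_i^\frown Z\in D$ for some $Z\le^*Y_i$, put $v_i$ into $O$ and let $Y_{i+1}=Z$. Otherwise let $Y_{i+1}=Y_i$. Let $Y'\le Y$ be a $\le^*$-lower bound in $M$.

By density, the span of every $Z\le Y'$ in $M$ meets $O$. This is $\mathbf\Pi^1_1$, so it holds for all $Z\le Y'$. Now let $b\sqsubseteq C\le^*Y'$, and choose $v_i\in O$ in the span of $C$. Then $b^\frown v_i$, followed by a sufficiently late tail of $C$, lies in $[m,C]\cap D^{(m+1)}$.

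Repeat this outside $M$ for all pairs $(b,D)$, starting from $A$, and take a $\le^*$-lower bound $Y_\infty\le A$. Then $r_n(A)^\frown Y_\infty$ is a master. ∎

**Lemma 4.2.** In a proper space, if II can reach $X$ in $K(n,A)$, then $X$ has a non-negligible subset that is Borel in the metric topology.

*Proof.* Take $(U_m)$ from Lemma 2.3, and $A'\in U_n$. Let $N$ be a countable elementary submodel of a suitable $V_\theta$ containing these objects and the code. Let $B\le_nA'$ be a master for the transitive collapse of $N$. The sets $U_m'=(U_m\cap N)^{(m)}\subseteq U_m$ are $F_\sigma$.

Apply the master property to the trace on $N$ of the $m$-dense set $U_{m+1}\cup\{E:[m,E]\cap U_m=\emptyset\}$. It shows that every $C\in[n,B]\cap U'_m$ has some $C'\le_mC$ in $U'_{m+1}$. So II can reach $\bigcap_mU'_m\subseteq X$ in $K(n,B)$. Since I can make the outcome pass any given sieve, this set is not negligible. ∎

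### Proof of Theorem B

We decompose a definable set according to forcing names, as in Solovay [So1] and Feng [F]. Schilhan [Sc] proves related dichotomies for $\sigma$-ideals using pseudo-generic reals.

Work in $M[G]$, where $G$ is generic for $\operatorname{Col}(\omega,{<}\kappa)$ and $\kappa$ is inaccessible in $M$. We use three facts from [So1].

- Every real lies in some $M[H]$, with $H$ generic for a poset in $V_\kappa^M$.
- For every such $H\in M[G]$, the model $M[G]$ is a $\operatorname{Col}(\omega,{<}\kappa)$-extension of $M[H]$.
- The collapse is homogeneous.

Let $\mathcal R$ be proper, let $X\subseteq\mathcal R$ lie in $L(\mathbb R)$, and fix $n,A$. Enlarging $M$, we may assume that it contains $A$, the code of $\mathcal R$, and the parameters defining $X$. Choose $\lambda<\kappa$ with $V_\lambda^M\prec V_\kappa^M$. This is a countable model, and all masters below are taken over it. In particular, $\mathcal R^M$ and the set of $M$-sieves are countable.

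Let $Y$ be the set of elements of $X$ that pass every $M$-sieve. It is definable from parameters in $M$. Let $Q\in M$ be the set of triples $y=(\mathbb P,q,\tau)\in V^M_\kappa$ such that $q\in\mathbb P$ forces that the collapse forces $\tau\in Y$. Put
$$Y_y=\{\tau^H:H\subseteq\mathbb P\text{ is $M$-generic and }q\in H\}.$$
The three facts give $Y=\bigcup_{y\in Q}Y_y$. By homogeneity, $Y$ and all $Y_y$ are admissible, and the map $(k,y)\mapsto\Lambda_k(Y_y)$ belongs to $M$.

**Case 1: $A\notin\Lambda_n(Y)$.** Choose $A'\le_nA$ in $M$ and an $M$-sieve $D^0$ with $Y\cap[n,A']\cap P_n(D^0)=\emptyset$. Enumerate all $M$-sieves as $D^0,D^1,\dots$, and take a master $B\le_nA'$.

In round $m$ of $K(n,B)$, player I plays into $(\bigcap_{i\le m}D^i_m)^{(m)}$, which the master property allows. The outcome lies in $[n,A']\cap P_n(D^0)$, so it is not in $Y$. It passes every $M$-sieve, so it is not in $X$.

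**Case 2: $A\in\Lambda_n(Y)$.** Take a master $B\le_nA$. We describe a strategy for II in $K(n,B)$.

*Claim.* Let $Y'$ be $Y$ or some $Y_y$, and suppose $Y'=\bigcup_{y\in J}Y_y$ with $J\in M$ and $J\subseteq Q$. Suppose that the position at the start of round $m$ is $\le_mE$, where $E\in\Lambda_m(Y')$. Then II can ensure that the position at the start of some round $k>m$ is $\le_kE'$, where $E'\in\Lambda_k(Y_y)$ for some $y\in J$.

To prove this, put $W_k=\bigcup_{y\in J}\Lambda_k(Y_y)$. Every element of $Y'$ passes all $M$-sieves, so by Lemma 2.1 it lies in $W_k^{(k)}$ for all large $k$. Lemma 2.2 gives $E\in Z_m^\alpha$ for some $\alpha$. Hence the set
$$D=W_{m+1}\cup\bigcup_{\beta<\alpha}Z^\beta_{m+1}\cup\{E'\in\mathcal R^M:[m,E']\cap[m,E]=\emptyset\}$$
is $m$-dense in $M$. By the master property, II can answer I's move with some $C'\le_{m+1}E'\in D$. Since $C'\in[m,E']\cap[m,E]$, the third alternative is impossible. So she has either reached $W_{m+1}$ or decreased the ordinal. Repeating this proves the claim.

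II first applies the claim to $Y$ and $J=Q$, obtaining a triple $(\mathbb P,q_0,\tau)$. She enumerates the dense subsets of $\mathbb P$ in $M$ as $O_1,O_2,\dots$. Given $q_{j-1}$, she applies the claim to
$$Y_{(\mathbb P,q_{j-1},\tau)}=\bigcup\{Y_{(\mathbb P,q,\tau)}:q\le q_{j-1},\ q\in O_j\}.$$
This produces conditions $q_j$, increasing integers $m_j$, and elements $E_j\in\Lambda_{m_j}(Y_{(\mathbb P,q_j,\tau)})$. The outcome $C$ satisfies $C\le_{m_j}E_j$ for all $j$.

The $q_j$ generate an $M$-generic filter $H$, so $\tau^H\in X$. For each $i$, some $q_j$ with $m_j\ge i$ decides $r_i(\tau)$. Since $Y_{(\mathbb P,q_j,\tau)}$ meets $[m_j,E_j]$, the decided value is $r_i(E_j)=r_i(C)$. Thus $C=\tau^H\in X$.

Both strategies can be taken in $L(\mathbb R)$. After fixing in advance one triple $y$ for each pair $(k,E')$ that can end the first phase, their bookkeeping has only countably many states. The remaining choice, of a move and a next state, is from a Borel relation. It can be made by coanalytic uniformization. ∎

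## 5. The inaccessible is necessary

We combine Raisonnier's filter [Ra] with predictors in the sense of Blass [B].

A *guess* is a triple $(l,l',\pi)$ with $l<l'$ and $\pi:2^l\to2^{l'}$. It is *correct* for $x\in2^\omega$ if $\pi(x{\restriction}l)=x{\restriction}l'$.

### The space $\mathcal R_0$

We define hereditarily finite *objects*, tagged by rank. The objects of rank $0$ are the guesses. Objects of rank $n+1$ will be finite sets of objects of rank $n$. "Below" means the reflexive transitive closure of this membership relation.

A *test* is a pair $(x,\chi)$ with $x\in2^\omega$ and $\chi:V_\omega\to2$. An object $c$ *satisfies* the test if every guess below $c$ is correct for $x$, and for each $j$ the map $\chi$ is constant on the objects of rank $j$ below $c$.

An *object of rank $n+1$* is a finite set of objects of rank $n$ which, for every test, has a member satisfying that test. The *support* of an object is the set of first coordinates of the guesses below it.

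**Lemma 5.1.** Let $f(l)>l$ for all $l$, and let $N,n<\omega$. Any finitely many tests are simultaneously satisfied by an object of rank $n$ whose guesses all have the form $(l,f(l),\pi)$ with $l\ge N$.

*Proof.* Consider only objects whose guesses have this form. For $n=0$, choose $l\ge N$ so large that the distinct reals in the tests have distinct restrictions to $l$. A suitable $\pi$ then exists.

Assume the lemma for $n$. Call a set of objects of rank $n$ *rich* if every finite set of tests is satisfied by one of its members. In a finite partition of a rich set, some piece is rich: otherwise take the union of the finite sets of tests that defeat the pieces.

Given a finite set $t$ of tests, the objects of rank $n$ satisfying $t$ form a rich set. Partition it according to the colours that the colourings in $t$ take at each rank, and choose a rich piece $Z$. The space of tests is compact, and each object satisfies a clopen set of tests. So some finite $c\subseteq Z$ has, for every test, a member satisfying it. This $c$ is an object of rank $n+1$ and satisfies $t$. ∎

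Let $\mathcal R_0$ consist of the sequences $C$ such that $C(i)$ is an object of rank $i$ and $\max\operatorname{supp}C(i)<\min\operatorname{supp}C(i+1)$. Let $r_n$ be restriction. Put $a\le_{\rm fin}b$ if there are $k_0<\dots<k_{|a|-1}<|b|$ with $a(i)$ below $b(k_i)$. Define $\le$ in the same way for infinite sequences.

The indices $k_i$ are determined by the supports, and $k_i\ge i$. Write $C/i$ for the tail of $C$ from index $i$. Then
$$C\le B\ \Longrightarrow\ r_i(B)^\frown(C/i)\in[i,B].\tag{2}$$

**Lemma 5.2.** $\mathcal R_0$ is closed and satisfies A1–A4.

*Proof.* By Lemma 5.1, every finite sequence of the required form extends to an element of $\mathcal R_0$. Closedness, A1 and A2 are then immediate. Let $d=\operatorname{depth}_A(a)$. Then $d\ge|a|$, and if $a\neq\emptyset$ its last entry lies below $A(d-1)$.

For A3(1), extend $a$ by objects of the required ranks below $B(d),B(d+1),\dots$.

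For A3(2), take $A'=r_d(A)^\frown(B/d)$, which lies in $[d,A]$ by (2). In any element of $[a,A']$, the entries after $a$ lie below distinct $B(i)$ with $i\ge d\ge\operatorname{depth}_B(a)$. Hence $[a,A']\subseteq[a,B]$.

For A4, let $\chi(c)=1$ iff $a^\frown c\in O$. For each $i\ge d$ choose $c_i\in A(i+1)$ satisfying a test with colouring $\chi$. Then $\chi$ is constant on the objects of rank $|a|$ below $c_i$. Choose $d\le i_d<i_{d+1}<\cdots$ giving the same constant. Extend $r_d(A)$ by an object of rank $t$ below $c_{i_t}$, for each $t\ge d$. ∎

### Obtaining predictors

Let $\mathcal R$ be one of the spaces in Theorem C.

**Lemma 5.3.** Suppose all $\mathbf\Sigma^1_2$ subsets of $\mathcal R$ are Kastanas Ramsey. Let $z$ be a real, and let $f(l)>l$ for all $l$. Then there are guesses $(l_i,f(l_i),\pi_i)$ with $l_0<l_1<\cdots$ such that, for each $x\in2^\omega\cap L[z]$, all but finitely many are correct.

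*Proof for $\mathcal R_0$.* By Lemma 5.1, choose $A$ whose guesses all have the form $(l,f(l),\pi)$. Let $N_x$ be the set of $C$ having infinitely many entries below which some guess is incorrect for $x$. It suffices to find $C\le A$ outside $N_x$ for all $x\in L[z]$, and then pick one guess below each entry.

Suppose there is no such $C$. For $C\le A$, let $x(C)$ be the $<_{L[z]}$-least $x$ with $C\in N_x$. This depends only on a tail of $C$. The sets $\{C\le A:x(C)(i)=1\}$ are $\mathbf\Sigma^1_2$, so they are Ramsey by Theorem A.

By fusion there is $B\le A$ such that $x(\cdot)(i)$ is constant on $[i,B]$ for every $i$. By (2), $x(C)=x(B)$ for all $C\le B$. But choosing $C(i)\in B(i+1)$ to satisfy a test with real $x(B)$ gives $C\le B$ outside $N_{x(B)}$. This is a contradiction.

*Proof for $\mathrm{Bl}(\mathbb F)$.* Let $n_0=0$ and $n_{j+1}=f(n_j)$. Since $\mathbb F$ is infinite, there are injections $\iota_j:2^{n_{j+1}}\to\mathbb F$. For $x\in2^\omega$ define a linear functional by
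$$\varphi_x(e_j)=\iota_j(x{\restriction}n_{j+1}).$$

Suppose $\max\operatorname{supp}v=j$. The string $x{\restriction}n_j$ determines $\varphi_x(e_i)$ for $i<j$. The equation $\varphi_x(v)=0$ then determines $\varphi_x(e_j)$, and hence $x{\restriction}n_{j+1}$. So $v$ yields a guess $(n_j,n_{j+1},\pi_v)$ that is correct whenever $\varphi_x(v)=0$.

Let $N_x=\{C:\varphi_x(C(i))\ne0\text{ for infinitely many }i\}$. It suffices to find a block sequence outside $N_x$ for all $x\in L[z]$. Each $N_x$ is negligible, because the sets $\{C:\varphi_x(C(i))=0\text{ for all }i\ge m\}$ form a sieve. For density, take a kernel vector in the span of each successive pair of vectors.

Define $w(C)\in2^\omega$ by setting $w(C)(i)=1$ iff the last nonzero coordinate of $C(i)$ is $1$. Let WO be the set of codes for countable ordinals, and write $|w|$ for the ordinal coded by $w$. The set
$$X=\{C:w(C)\in\mathrm{WO}\text{ and }C\in N_x\text{ for some }x\in2^\omega\cap L_{|w(C)|}[z]\}$$
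is $\mathbf\Sigma^1_2$. By the boundedness theorem, every Borel subset of $X$ is covered by countably many $N_x$, and so is negligible. By Lemma 4.2, II can never reach $X$. Hence I has a strategy $\sigma$ to avoid $X$ in some $K(0,B)$.

Fix scalars $\lambda_1=1$ and $\lambda_0\notin\{0,1\}$. We construct a block sequence $(v_i)$, with each last nonzero coordinate equal to $1$, such that every $C_\varepsilon=(\lambda_{\varepsilon(i)}v_i)_i$, $\varepsilon\in2^\omega$, is an outcome of $\sigma$.

For $s\in2^m$ put $b_s=(\lambda_{s(i)}v_i)_{i<m}$. At stage $m$ we have a block sequence $Y_m$ and, for each $s\in2^m$, a play following $\sigma$ whose last move $A_m^s$ satisfies $b_s^\frown Y_m\le_mA_m^s$. Initially $Y_0$ is the opening move of $\sigma$.

Let $v_m$ be the first vector of $Y_m$, rescaled, and let $Y$ be the rest of $Y_m$. For each $t\in2^{m+1}$ in turn, let II play $b_t^\frown Y$ in the play indexed by $t{\restriction}m$. The strategy answers $b_t^\frown Y'$ with $Y'\le Y$; replace $Y$ by $Y'$. The final $Y$ is $Y_{m+1}$.

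Now $w(C_\varepsilon)=\varepsilon$ and $C_\varepsilon\notin X$. Also $C_\varepsilon\in N_x$ iff $(v_i)\in N_x$. Letting $\varepsilon$ range over WO shows that $(v_i)\notin N_x$ for all $x\in L[z]$. ∎

### Proof of Theorem C

Suppose all $\mathbf\Sigma^1_3$ subsets of $\mathcal R$ are Kastanas Ramsey, but $\omega_1$ is not inaccessible in $L$. Then $2^\omega\cap L[z]$ is uncountable for some real $z$.

Let $\Delta(x,y)$ be the first place where $x$ and $y$ differ. Put $u\subseteq\omega$ into $\mathcal F$ if $2^\omega\cap L[z]$ can be covered by countably many closed sets such that $\Delta(x,y)\in u$ for any distinct $x,y$ in one of these sets. This is Raisonnier's filter. Its definition is $\mathbf\Sigma^1_3$. It contains the cofinite sets, it is closed under finite intersections by refining covers, and it omits $\emptyset$ by uncountability. We claim:

$$\text{for every $f$, some $u\in\mathcal F$ misses $[l,f(l))$ for infinitely many $l$.}\tag{3}$$

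We may assume $f(l)>l$. Take the guesses from Lemma 5.3. For each $j$, consider the closed set of $x$ for which all guesses with index at least $j$ are correct. Split it into finitely many pieces according to $x{\restriction}\max_{i<j}f(l_i)$. These pieces cover $2^\omega\cap L[z]$, and within a piece no value of $\Delta$ lies in any $[l_i,f(l_i))$. This proves (3).

We now adapt Mathias's interval argument for filters [M1] to the game. Put $k_i(C)=\min\operatorname{supp}C(i)$, and consider the $\mathbf\Sigma^1_3$ set
$$X=\Big\{C:\bigcup_i[k_{2i}(C),k_{2i+1}(C))\in\mathcal F\Big\}.$$
In both spaces, either player can make $k_m$ arbitrarily large by their move in round $m$. Fix any $B$. We show that neither player has the required strategy in $K(0,B)$.

*II cannot reach $X$.* Against a strategy of hers, I runs two plays. He alternates between them, playing two rounds in each, and makes every new $k_m$ larger than all earlier values in both plays. The two resulting unions of intervals are disjoint, so they cannot both lie in $\mathcal F$.

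*I cannot avoid $X$.* Fix a strategy of his. For each play $p$ following it through round $2i$, and each $l$, choose an extension $p[l]$ through round $2i+2$ with $k_{2i+1}\ge l$. Let $h(p,l)$ be its value of $k_{2i+2}$. Starting from one play $p_0$ through round $0$, these operations generate countably many plays $p_0,p_1,\dots$.

Apply (3) to $f(l)=\max_{j\le l}h(p_j,l)$, obtaining $u$. From $p_j$, continue to $p_j[l]$ for some $l\ge j$ with $u\cap[l,f(l))=\emptyset$. In the resulting infinite play, $u$ misses every $[k_{2i+1},k_{2i+2})$. So $\bigcup_i[k_{2i},k_{2i+1})$ contains $u\setminus k_0$, and the outcome lies in $X$.

Thus $X$ is not Kastanas Ramsey, a contradiction. ∎

### Proof of the Corollary

In Solovay's $L(\mathbb R)$, statement 1 is Theorem B. For statement 3, apply Theorem A in $M[G]$; the Ramsey property passes down to $L(\mathbb R)$.

For statement 2, apply in $M[G]$ Yung's equivalence between Kastanas Ramsey and strategically Ramsey sets. The resulting strategies can be coded by reals. This is clear for I's strategies in the asymptotic game. For a strategy of II in Gowers's game, recursively retain one play for each finite sequence of vectors she can produce from a retained play. She can then stay in the resulting countable tree by choosing the first available vector.

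Conversely, take a model of ZF + DC satisfying one of the statements. Force with countable partial functions from $\omega_1$ to $\mathcal P(\mathbb R)$, which adds no reals. The extension has an inner model of ZFC with the same reals that contains all the old sets of reals, and hence the old strategies. Theorem C applies there. ∎

## 6. Two limitations

### Proof of Theorem D

Let $\mathcal R_1=(\omega^{<\omega})^\omega$, with $r_n$ restriction. Put $B\le A$ iff $B(i)$ extends $A(i)$ for all $i$. Define $\le_{\rm fin}$ in the same way on sequences of equal length. Depth equals length, and $r_d(A)^\frown(B/d)$ witnesses A3(2). So this is a Polish wA2-space. We code into it a version of Solovay's game on countable sets of reals [So2].

A *cell* of $C$ is a pair $(i,j)$ with $j<|C(i)|$, and it lies in *row* $i$. Fix a bijection between the positive integers and $\omega\times2$. If $C(i)(j)=0$, the cell is a stop. Otherwise its value is a pair $(j',\epsilon)$, and the cell *points* to $(i+1,j')$ and carries the bit $\epsilon$.

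A cell *codes* $y\in2^\omega$ if following the pointers from it gives an infinite chain of cells carrying the bits of $y$. Let $S(C)$ be the countable set of reals coded in $C$.

By a *club* we mean the family of nonempty countable $\Sigma\subseteq2^\omega$ closed under a given function $F:(2^\omega)^{<\omega}\to(2^\omega)^\omega$. Under DC, the clubs generate a countably complete filter.

*Claim.* For any strategy of either player in $K(0,B)$, the sets $S(C)$, for outcomes $C$ of that strategy, include a club.

Given reals $y_0,y_1,\dots$, let the opponent play as follows in round $m$. First append one cell to each row $i\ge m$, forming a chain that codes $y_m$. Then pad these rows minimally with zeros, so that no cell points to a missing cell in a row $\ge m$. Call this move $O_m$.

The outcome $C$ satisfies $C\le_mO_m$. A cell of $C$ in row $i$ is already a cell of $O_{i+1}$, and the padding ensures that it has the same chain in both. Hence $S(C)=\bigcup_mS(O_m)$.

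Let $F(y_0,\dots,y_m)$ list $S(O_m)$ in the canonical order of cells. If $\Sigma=\{y_m:m<\omega\}$ is closed under $F$, then $S(C)=\Sigma$. This proves the claim.

Suppose all subsets of $\mathcal R_1$ are Kastanas Ramsey. Applying the claim to sets of the form $\{C:S(C)\in\mathcal A\}$ shows that the club filter is an ultrafilter. Its image under $\Sigma\mapsto\sup\{|w|:w\in\Sigma\cap\mathrm{WO}\}$ is a nonprincipal countably complete ultrafilter on $\omega_1$. So $\omega_1$ is measurable. In particular $\omega_1$ does not inject into the reals, so the reals cannot be well-ordered.

Thus for every real $y$, some real is not ordinal definable from $y$. By DC, the family
$$\mathcal A=\{\Sigma:\forall y\in\Sigma\ \exists y'\in\Sigma\ (y'\notin\mathrm{OD}_y)\}$$
meets every club. It therefore contains the club given by some $F$. If $V=L(\mathbb R)$, then $F\in\mathrm{OD}_y$ for some real $y$. The closure of $\{y\}$ under $F$ then consists of $\mathrm{OD}_y$ reals, so it is not in $\mathcal A$. This is a contradiction. ∎

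### Coanalytic counterexamples

Following [Y1], a space is *deep* if for all $A$, $a\in T_A$ and $N$ there is $B\in[a,A]$ such that every node of $\operatorname{succ}(a,B)$ has depth at least $N$ in $A$. A set $O$ is *biasymptotic* if it splits every $\operatorname{succ}(a,A)$ with $a\in T_A$.

**Proposition 6.1.** If the reals have a $\mathbf\Sigma^1_2$ well-ordering, then every deep Polish wA2-space with a biasymptotic set has a coanalytic subset that is not Kastanas Ramsey.

*Proof.* By Mansfield's theorem [Man], all reals lie in some $L[z]$. We may assume that $z$ computes the code of the space and a biasymptotic set $O$. The set of reals $x$ with $x\in L_{\omega_1^{x\oplus z}}[z]$ is coanalytic, has no perfect subset, and is Turing cofinal in the reals of $L[z]$ (see [Ke1]). Let $X$ be its intersection with $\mathcal R$, and consider any game $K(0,B)$.

Against a strategy of II, deepness lets I obtain two different next approximations after every finite play. So the outcomes include a perfect set, and II cannot reach $X$.

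Against a strategy of I, player II can build a binary tree of plays with outcomes $C_\varepsilon$ such that $r_{m+1}(C_\varepsilon)\in O$ iff $\varepsilon(m)=1$. Choose $\varepsilon\in L_{\omega_1^\varepsilon}[z]$ that computes both $z$ and this tree of approximations. Then $C_\varepsilon\oplus z\equiv_T\varepsilon$, so $C_\varepsilon\in X$. Hence I cannot avoid $X$. ∎
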